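\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\let\le\leqslant
\let\ge\geqslant
\def\supp{\operatorname{supp}}
\def\St{\operatorname{St}}
\def\type{\operatorname{type}}
\def\Z{\mathbb Z}
\def\F{\mathcal F}

\begin{document}

\title{Chromatic numbers of right-angled Artin subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(\Gamma)$ be the right-angled Artin group on a finite graph $\Gamma$.
By work of Kim and Koberda, if $A(\Lambda)$ embeds into $A(\Gamma)$ and
$\Gamma$ is $k$-colorable, then $\Lambda$ is $2^k$-colorable.
We show that this exponential loss really occurs.
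The largest possible chromatic number of $\Lambda$ lies between
$\frac1{4k^2}\binom{k}{\lfloor k/2\rfloor}$ and $\binom{k}{\lfloor k/2\rfloor}$,
and the lower bound holds among graphs of arbitrarily large girth.
In particular, the chromatic number is not monotone under embeddings of
right-angled Artin groups.

\medskip\noindent
{\em Keywords\/}: right-angled Artin groups, embeddings, chromatic number.\\
{\em 2020 Mathematics Subject Classification\/}:
Primary 20F65; Secondary 20F36, 05C15
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this article have neither loops nor multiple edges.
We write $V(\Gamma)$ for the vertex set of a graph $\Gamma$ and
$\chi(\Gamma)$ for its chromatic number.
All colorings are proper.
A \emph{clique} is a possibly empty set of pairwise adjacent vertices.
The \emph{girth} is the length of a shortest cycle, and is infinite for a forest.
The \emph{right-angled Artin group} on $\Gamma$ is
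$$A(\Gamma)=\langle\, V(\Gamma)\mid uv=vu
\text{ whenever $u$ and $v$ are adjacent}\,\rangle.$$
For groups, $H\le G$ means that $H$ is isomorphic to a subgroup of $G$.

\subsection{Embeddings and colorings}

The \emph{extension graph} $\Gamma^e$ of Kim and Koberda~\cite{KK13} has as its
vertices the conjugates in $A(\Gamma)$ of the vertices of $\Gamma$.
Two distinct conjugates are adjacent when they commute.
The following result restricts the right-angled Artin subgroups of $A(\Gamma)$.

\begin{theorem}[Section 3 and Theorem 4.3 in \cite{KK13}]\label{thm:KK}
Let $\Gamma$ and $\Lambda$ be finite graphs.
\begin{itemize}
\item[(i)] $\chi(\Gamma^e)=\chi(\Gamma)$.
\item[(ii)] If $A(\Lambda)\le A(\Gamma)$, then there is an embedding
$A(\Lambda)\to A(\Gamma^e)$ sending each vertex of $\Lambda$ to a product of
powers of pairwise adjacent vertices.
\end{itemize}
\end{theorem}

Label each vertex of $\Lambda$ by the set of colors in its image.
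This leads to the estimate
\begin{equation}\label{eq:old}
A(\Lambda)\le A(\Gamma)\quad\Longrightarrow\quad
\chi(\Lambda)\le 2^{\chi(\Gamma)};
\end{equation}
see \cite{KK13} and the proof of Lemma 3.2 in \cite{KK14}.
Kim and Koberda~\cite{KK14} used this counting argument to obstruct embeddings
into mapping class groups.
The same exponential bound appears in the recent work of Abgrall, Gurieva and
Horbez~\cite[Lemma 3.8]{AGH26}.
Chromatic obstructions have also been developed for hierarchically hyperbolic
groups~\cite{OP26} and for quasi-isometric embeddings~\cite{BBP26}.

If $\Lambda$ is an induced subgraph of $\Gamma^e$, then one has the much stronger
inequality $\chi(\Lambda)\le\chi(\Gamma)$.
For triangle-free $\Gamma$ this is the case whenever
$A(\Lambda)\le A(\Gamma)$ \cite[Theorem 1.11]{KK13}.
Embeddings that are not explained by the extension graph were found in
\cite{CDK13,LL18}, but we know of no earlier example with
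$\chi(\Lambda)>\chi(\Gamma)$.
These results leave open the following question.

\begin{question}\label{qn:main}
Does $A(\Lambda)\le A(\Gamma)$ imply $\chi(\Lambda)\le\chi(\Gamma)$?
If not, how far can \eqref{eq:old} be improved?
\end{question}

\subsection{Main result}

For $k\ge1$, let $f(k)$ be the maximum of $\chi(\Lambda)$ over all finite graphs
$\Lambda$ and $\Gamma$ with $A(\Lambda)\le A(\Gamma)$ and $\chi(\Gamma)\le k$.
The discussion above gives $k\le f(k)\le 2^k$.
We determine $f(k)$ up to a polynomial factor.

\medskip\noindent\textbf{Main Theorem} (Corollary~\ref{cor:main}).
{\itshape For every $k\ge 1$,
$$\frac1{4k^2}\binom{k}{\lfloor k/2\rfloor}\le f(k)\le
\binom{k}{\lfloor k/2\rfloor}.$$
The lower bound remains true if $\Lambda$ is required to have girth greater
than any given number.}

\medskip
Thus $f(k)=2^{k-\Theta(\log k)}$.
The first part of Question~\ref{qn:main} has a negative answer, and the base $2$
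in \eqref{eq:old} cannot be lowered, even when $A(\Lambda)$ is two-dimensional.

\subsection{Outline of the proof}

The upper bound is short, and most of the work goes into the lower bound.
Let $\F$ be a family of $N$ subsets of $\{1,\ldots,k\}$ such that
\begin{equation}\label{eq:code}
|B\setminus B'|\ge 3\qquad\text{for all distinct $B,B'\in\F$.}
\end{equation}
Januszkiewicz and \'Swi\k{a}tkowski~\cite{JS06} constructed finite
$(N-1)$-dimensional flag complexes without short induced cycles.
The vertices of $\Lambda$ will be certain codimension-one faces of such a complex,
and the vertices of a $k$-colorable graph $\Gamma$ will be labeled faces
prescribed by $\F$.
We prove two statements.
\begin{itemize}
\item[(i)] If $\Lambda$ is triangle-free and is not a star, then
$A(\Lambda)\le A(\Gamma)$ (Theorem~\ref{thm:embed}).
\item[(ii)] The vertices of $\Lambda$ can be chosen so that $\Lambda$ has large
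girth and chromatic number $N$ (Proposition~\ref{prop:sparse}).
\end{itemize}

The embedding in (i) sends each vertex to a product of powers of commuting
vertices, and we prove injectivity by showing that suitable letters survive
cancellation.
Such maps were used in \cite{CDK13,LL18}, and survival arguments in \cite{LL18}.
For the chromatic number to increase, the images of adjacent vertices must share
letters, so different generators can cancel against each other.
We control this with generic exponents and clique trees.
For (ii) we combine the deletion method of Erd\H{o}s~\cite{Erd59} with the
container method of Kleitman and Winston~\cite{KW82}.

\subsection{Remaining questions}

The upper bound gives $f(k)=k$ for $k\le3$, whereas $f(12)\ge22$ by
Corollary~\ref{cor:12}.
We do not know the exact value of $f(k)$ for any $k\ge4$.

\begin{question}
What is the least $k$ with $f(k)>k$?
Is $f(k)$ of order $2^k/k^{\alpha}$ for some $\alpha\in[\frac12,\frac52]$?
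\end{question}

\subsection{Organization}
In Section 2 we collect lemmas on words, chordal graphs and matrices.
The embedding is constructed in Section 3.
Both bounds on $f(k)$ are proved in Section 4.

\section{Preliminaries}

The \emph{star} $\St(v)$ of a vertex consists of $v$ and its neighbors.
For $g\in A(\Gamma)$, we let $\supp(g)$ be the smallest set of vertices generating
a subgroup that contains $g$.
We call a word $s_1^{n_1}\cdots s_m^{n_m}$, with $s_j\in V(\Gamma)$ and $n_j\ne0$,
\emph{reduced} if whenever $s_p=s_q$ and $p<q$, some $s_j$ with $p<j<q$ lies
outside $\St(s_p)$.
The factors $s_j^{n_j}$ are its \emph{syllables}.
Every element is represented by a reduced word, and consecutive syllables of a
reduced word form a reduced word.

The next lemma is a special case of the centralizer theorem of
Servatius~\cite{Ser89}.

\begin{lemma}\label{lem:cent}
Let $g,h\in A(\Gamma)$, and suppose that $\supp(g)$ is a clique.
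Then $g$ and $h$ commute if and only if $\supp(h)\subset\St(c)$ for every
$c\in\supp(g)$.
\end{lemma}

\begin{definition}
Two cliques of a graph are \emph{compatible} if their union is a clique.
Here a vertex is regarded as a one-element clique.
A vertex is \emph{simplicial} if its star is a clique.
A graph is \emph{chordal} if it has no induced cycle of length at least $4$.
\end{definition}

Every finite chordal graph $Y$, connected or not, has a
\emph{clique tree}~\cite{Gav74}.
This is a tree $T$ whose nodes are the maximal cliques of $Y$, such that the nodes
containing any given vertex form a subtree.
Hence the nodes containing a clique $x$ form a nonempty subtree $T_x$, and two
cliques are compatible exactly when their subtrees meet.

\begin{lemma}\label{lem:dirac}
Let $b$ be a vertex of a finite chordal graph $Y$.
Then each component of $Y\setminus\St(b)$ contains a simplicial vertex of $Y$.
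\end{lemma}

\begin{proof}
This is classical; we include the argument.
Let $C$ be a component.
Root a clique tree at a node containing $b$, and let $M$ be a node meeting $C$
that is as far from the root as possible.
Then $M\notin T_b$.
Choose $z\in M$ outside the parent of $M$.
Every node of $T_z$ is $M$ or a descendant of $M$, so $T_z$ misses $T_b$.
Thus $z\notin\St(b)$, and hence $z\in C$.
The choice of $M$ now gives $T_z=\{M\}$, so $z$ is simplicial.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $a$ be a vertex of a finite chordal graph $Y$, and let $x,y$ be cliques.
Suppose that every simplicial vertex is compatible with $a$ or with $x$, and that
$y$ is compatible with neither. Then
\begin{itemize}
\item[(i)] $x$ is not compatible with $a$;
\item[(ii)] there is a clique $M\supset y$ such that no component of
$Y\setminus M$ meets both $x$ and $\St(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
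Let $T$ be a clique tree, and take $M\in T_y$.
Then $M\notin T_a\cup T_x$, so $T$ has more than one node.
Each leaf of $T$ contains a vertex that lies in no other node.
This vertex is simplicial and its star is the leaf.
Therefore every leaf belongs to $T_a\cup T_x$.
In particular, $M$ is not a leaf.
Since every component of $T\setminus\{M\}$ contains a leaf of $T$, there are
exactly two components, one containing $T_a$ and the other containing $T_x$.
This proves (i).

For a vertex $z\notin M$, the subtree $T_z$ lies in one of these two components,
and adjacent vertices outside $M$ give the same component.
It is the first one if $z\in\St(a)$, and the second one if $z\in x$.
This proves (ii).
\end{proof}

The last lemma of this section supplies the exponents of our embedding.

\begin{lemma}\label{lem:generic}
Let $U$ and $C$ be finite sets, and let $K(u)\subset C$ be given for each
$u\in U$.
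There are integers $e(u,c)$, nonzero exactly when $c\in K(u)$, with the following
property.
If\/ $\emptyset\ne W\subset U$ and $n_u$ is a nonzero integer for each $u\in W$,
then
$$\sum_{u\in W}n_u\,e(u,c)=0$$
holds for at most $|W|-1$ elements $c$ of\/ $\bigcup_{u\in W}K(u)$.
\end{lemma}

\begin{proof}
Join $u$ to $c$ whenever $c\in K(u)$, and regard the corresponding entries
$e(u,c)$ as indeterminates. The other entries are zero.
A square submatrix whose rows and columns admit a perfect matching has a nonzero
polynomial as its determinant.
Choose integer values at which none of these finitely many polynomials vanishes.

Assume that the sum vanishes on a set $Z\subset\bigcup_{u\in W}K(u)$ with
$|Z|=|W|$.
For $Z'\subset Z$, let $W(Z')$ be the set of its neighbors in $W$.
Choose a minimal nonempty $Z'\subset Z$ with $|W(Z')|\le|Z'|$.
Every element of $Z$ has a neighbor in $W$, so minimality gives $|W(Z')|=|Z'|$,
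and Hall's theorem gives a perfect matching between these two sets.
The corresponding submatrix is nonsingular.
But it annihilates the nonzero vector $(n_u)_{u\in W(Z')}$, a contradiction.
\end{proof}

\section{An embedding built from panels}

Fix a family $\F$ of $N\ge3$ subsets of $\{1,\ldots,k\}$ satisfying
\eqref{eq:code}.
Let $X$ be a finite graph with a coloring $\type:V(X)\to\F$.
In this section we assume that
\begin{equation}\label{eq:local}
\text{every induced subgraph of $X$ on at most $2kN$ vertices is chordal.}
\end{equation}

\begin{definition}
A clique of $X$ with $N$ vertices is a \emph{chamber}, and one with $N-1$ vertices
is a \emph{panel}.
For a panel $u$, let $\tau(u)\in\F$ be the unique type missing from $u$.
A \emph{panel graph} is a graph whose vertex set is some set of panels, two
distinct panels being adjacent exactly when they are compatible.
\end{definition}

The union of two adjacent panels is a chamber.
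Hence $\tau$ is an $N$-coloring of every panel graph.

Let $\Lambda$ be a triangle-free panel graph.
For $u\in V(\Lambda)$, put
$$K(u)=\bigl\{\,\bigl(i,\{z\in u: i\notin\type(z)\}\bigr): i\in\tau(u)\,\bigr\}.$$
For a pair $c=(i,\sigma)$ we write $\sigma(c)=\sigma$, and compatibility with $c$
means compatibility with $\sigma(c)$.
Let $\Gamma$ be the graph with vertex set $\bigcup_{u\in V(\Lambda)}K(u)$ in which
two distinct vertices are adjacent exactly when they are compatible.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{itemize}
\item[(i)] $\chi(\Gamma)\le k$.
\item[(ii)] If $u,v\in V(\Lambda)$ are equal or adjacent, then $K(u)\cup K(v)$ is
a clique of\/ $\Gamma$.
\item[(iii)] If $z\in u\in V(\Lambda)$, then $z\in\sigma(c)$ for at least three
$c\in K(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i)\ \ If $(i,\sigma)\in V(\Gamma)$, then the types occurring in $\sigma$ are
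exactly the members of $\F$ that do not contain $i$.
Two compatible cliques with the same types coincide.
Hence $(i,\sigma)\mapsto i$ is a coloring.

(ii)\ \ All the sets $\sigma(c)$ in question lie in the clique $u\cup v$.

(iii)\ \ By \eqref{eq:code}, there are at least three
$i\in\tau(u)\setminus\type(z)$.
\end{proof}

Take integers $e(u,c)$ for the sets $K(u)$ as in Lemma~\ref{lem:generic}.
By Lemma~\ref{lem:basic}(ii), there is a homomorphism
$$\phi:A(\Lambda)\to A(\Gamma),\qquad \phi(u)=\prod_{c\in K(u)}c^{\,e(u,c)}.$$

\begin{proposition}\label{prop:survive}
Let $a\in V(X)$, and let $w=s_1^{n_1}\cdots s_m^{n_m}$ be a reduced word in
$A(\Lambda)$.
If some $s_j$ is not compatible with $a$, then some vertex in $\supp(\phi(w))$ is
not compatible with $a$.
\end{proposition}

\begin{proof}
Assume that $(a,w)$ is a counterexample, with $m$ least among all counterexamples.
Call a vertex of $\Lambda$ or of $\Gamma$ \emph{far} if it is not compatible with
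$a$.
Thus some $s_j$ is far, but $\supp(\phi(w))$ contains no far vertex.
Notice that if $K(u)$ contains a far vertex, then $u$ is far.

For $1\le j\le m+1$, let $w_j=s_1^{n_1}\cdots s_{j-1}^{n_{j-1}}$.
We say that $c\in V(\Gamma)$ is \emph{active at $j$} if it is far and its exponent
sum in $\phi(w_j)$, namely
$$\sum_{p<j}n_p\,e(s_p,c),$$
is nonzero.
No vertex is active at $m+1$.

\medskip\noindent\textbf{Claim 1.}
If $j\le m$ and $c$ is active at $j$, then $c$ is compatible with $s_j$.

\begin{proof}[Proof of Claim 1]
Let $H$ be the centralizer of $c$ in $A(\Gamma)$.
There is a map $\partial:A(\Gamma)\to\Z[A(\Gamma)/H]$ such that
$$\partial(gh)=\partial(g)+g\,\partial(h),\qquad \partial(c)=[H],\qquad
\partial(c')=0\ \text{ for vertices $c'\ne c$.}$$
Indeed, these rules respect the defining relations because the neighbors of $c$
lie in $H$.
Since $c\notin\supp(\phi(w))$ and each $K(s_p)$ is a clique,
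\begin{equation}\label{eq:fox}
0=\partial(\phi(w))=\sum_{p=1}^m n_p\,e(s_p,c)\,[\phi(w_p)H].
\end{equation}

Suppose that some $b\in\sigma(c)$ is not compatible with $s_j$.
Then $c\notin K(s_j)$, so the $j$-th term of \eqref{eq:fox} is zero.
The coefficients of the earlier terms have nonzero sum.
Hence $\phi(w_p)H=\phi(w_q)H$ for some $p<j<q\le m$.
In other words, $\phi(w')$ commutes with $c$, where
$$w'=s_p^{n_p}\cdots s_{q-1}^{n_{q-1}}.$$
The word $w'$ is reduced, involves $s_j$, and has fewer than $m$ syllables.
So $(b,w')$ is not a counterexample, and some $c'\in\supp(\phi(w'))$ is not
compatible with $b$.
Then $c'\notin\St(c)$, contradicting Lemma~\ref{lem:cent}.
\end{proof}

\noindent\textbf{Claim 2.}
For each $j$, at most $k$ vertices are active at $j$.

\begin{proof}[Proof of Claim 2]
Let $c$ and $c'$ be active at $j$.
Let $p<j$ be the largest index such that $K(s_p)$ contains one of them, say $c$.
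Either $c'\in K(s_p)$ as well, or $c'$ is active at $p$.
In both cases $c'$ is compatible with $s_p$, by Claim 1 in the second case.
Hence $c'$ is compatible with $c$.
So the active vertices form a clique of the $k$-colorable graph $\Gamma$.
\end{proof}

\noindent\textbf{Claim 3.}
If $W$ is a set of at most $2k$ far vertices of $\Lambda$, then
$\bigcup_{u\in W}K(u)$ contains at least $\frac32|W|$ far vertices.

\begin{proof}[Proof of Claim 3]
We use induction on $|W|$, and may assume that $W\ne\emptyset$.
The subgraph $Y$ of $X$ induced by $a$ and the panels in $W$ is chordal by
\eqref{eq:local}.
It is not contained in $\St(a)$, so by Lemma~\ref{lem:dirac} it has a simplicial
vertex $z\notin\St(a)$.
The panels in $W$ that contain $z$ are pairwise compatible.
Since $\Lambda$ is triangle-free, there are one or two of them.
By Lemma~\ref{lem:basic}(iii), they contribute at least three vertices $c$ with
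$z\in\sigma(c)$.
These vertices are far, and they do not belong to $K(u)$ if $z\notin u$.
Delete the panels containing $z$ from $W$ and apply the induction hypothesis.
\end{proof}

Let $W_j$ be the set of far panels among $s_1,\ldots,s_{j-1}$.
Let $J$ be the least index with $s_J\in W_J$, and put $J=m+1$ if there is none.
For $j\le J$, each $u\in W_j$ occurs in exactly one syllable of $w_j$.
We denote its exponent by $n_u\ne0$.
The exponent sum of a far vertex $c$ in $\phi(w_j)$ is then
\begin{equation}\label{eq:sum}
\sum_{u\in W_j}n_u\,e(u,c).
\end{equation}

Suppose that $j\le J$ and $1\le|W_j|\le2k$.
By Claim 3 and Lemma~\ref{lem:generic}, at least $\frac12|W_j|+1$ vertices are
active at $j$.
Hence $|W_j|\le2k-2$ by Claim 2.
As $|W_j|$ grows by at most one at each step, it follows that
\begin{equation}\label{eq:small}
|W_j|\le 2k-2\qquad\text{for all $j\le J$.}
\end{equation}
Moreover $W_J\ne\emptyset$, so some vertex is active at $J$.
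Therefore $J\le m$.

For $j\le J$, let $Y_j$ be the subgraph of $X$ induced by $a$, the panel $s_j$ and
the panels in $W_j$.
It is chordal by \eqref{eq:local} and \eqref{eq:small}.

\medskip\noindent\textbf{Claim 4.}
For $j\le J$, every simplicial vertex of $Y_j$ is compatible with $a$ or with
$s_j$.

\begin{proof}[Proof of Claim 4]
Assume that a simplicial vertex $z$ is compatible with neither.
Then $z$ lies in a panel of $W_j$.
As in Claim 3, the set $W=\{u\in W_j:z\in u\}$ has one or two elements, and at
least three $c\in\bigcup_{u\in W}K(u)$ satisfy $z\in\sigma(c)$.
These vertices are far, and for them only the members of $W$ contribute to
\eqref{eq:sum}.
By Lemma~\ref{lem:generic} applied to $W$, one of them is active at $j$.
By Claim 1 it is compatible with $s_j$, and hence so is $z$.
This is a contradiction.
\end{proof}

Put $u=s_J$.
Then $u$ is far and $u=s_i$ for some $i<J$.
Since $w$ is reduced, there is $l$ with $i<l<J$ such that $v=s_l$ is not
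compatible with $u$.
Notice that $u\in W_l$.

By Claim 4, we can apply Lemma~\ref{lem:sep}(i) to $Y_l$ with $(x,y)=(v,u)$.
It shows that $v$ is far.
Hence $v\in W_J$, and $Y_l$ is an induced subgraph of $Y_J$.
Now apply Lemma~\ref{lem:sep}(ii) to $Y_J$ with $(x,y)=(u,v)$.
We obtain a clique $M\supset v$ such that no component of $Y_J\setminus M$ meets
both $u$ and $\St(a)$.

Choose $b\in v$ and $z\in u\setminus\St(b)$, and let $C$ be the component of
$Y_l\setminus\St(b)$ containing $z$.
By Lemma~\ref{lem:dirac}, $C$ contains a simplicial vertex $z'$ of $Y_l$.
Since $z'$ is not compatible with $v$, Claim 4 gives $z'\in\St(a)$.
Thus $C$ is connected and meets both $u$ and $\St(a)$.
It avoids $M$ because $M\subset\St(b)$.
This contradicts the choice of $M$.
\end{proof}

\begin{theorem}\label{thm:embed}
Suppose that $X$ satisfies \eqref{eq:local}.
Let $\Lambda$ be a triangle-free panel graph in which no vertex is adjacent to all
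the others.
Then $A(\Lambda)\le A(\Gamma)$ for a finite graph $\Gamma$ with
$\chi(\Gamma)\le k$.
\end{theorem}

\begin{proof}
Let $w=s_1^{n_1}\cdots s_m^{n_m}$ be a reduced word with $m\ge1$.
Some vertex of $\Lambda$ is not compatible with $s_1$, so some $a\in V(X)$ is not
compatible with $s_1$.
By Proposition~\ref{prop:survive}, $\phi(w)\ne1$.
Hence $\phi$ is injective, and $\chi(\Gamma)\le k$ by Lemma~\ref{lem:basic}(i).
\end{proof}

\section{Bounds on the chromatic number}

We first find panel graphs of large girth and chromatic number $N$, which gives
the lower bound. We then prove the upper bound.
The ambient graph $X$ is provided by Januszkiewicz and \'Swi\k{a}tkowski.

\begin{theorem}[Proposition 19.1 in \cite{JS06}]\label{thm:JS}
For all integers $N\ge2$, $D\ge2$ and $\ell\ge5$, there is a nonempty finite
$N$-colorable graph $X$ such that
\begin{itemize}
\item[(i)] every clique lies in a clique with $N$ vertices;
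\item[(ii)] every clique with $N-1$ vertices lies in exactly $D$ cliques with $N$
vertices;
\item[(iii)] $X$ has no induced cycle of length $h$ with $4\le h\le\ell$.
\end{itemize}
\end{theorem}

In the language of \cite{JS06}, $X$ is the $1$-skeleton of a finite
$(\ell+1)$-large development of an $(N-1)$-simplex of groups, with trivial group
on the simplex itself and $\Z/D\Z$ on each codimension-one face.
Such a complex is flag, and its projection to the simplex gives the coloring.

\begin{proposition}\label{prop:sparse}
For each $N\ge3$ there is $D$ with the following property.
If $g\ge3$, $\ell\ge gN$ and $X$ is as in Theorem~\ref{thm:JS}, then $X$ has a
panel graph $\Lambda$ of girth greater than $g$ with $\chi(\Lambda)=N$.
\end{proposition}

\begin{proof}
Let $L$ be the panel graph on all the panels of $X$, and let $n=|V(L)|$.
There are $nD/N$ chambers, and $n\ge D$.
Put
$$t=D/N^2,\qquad p=D^{-2/3}.$$
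Below, $D$ is assumed to be large in terms of $N$ alone.

For $F\subset V(L)$, let $F^+$ be the set of vertices with a neighbor in $F$.
If $|F|\le n/t$, we call
$$C(F)=\{\,u\in V(L)\setminus F^+:
\text{$u$ has fewer than $t$ neighbors outside $F^+$}\,\}$$
a \emph{container}.
Each container spans at most $nt/2$ edges of $L$.
The number of containers is at most
$\sum_{i\le n/t}\binom ni\le(3t)^{n/t}$.

\medskip\noindent\textbf{Claim 1.}
Every independent set $I$ of $L$ lies in a container.

\begin{proof}[Proof of Claim 1]
Start with $F=\emptyset$.
As long as some vertex of $I$ has at least $t$ neighbors outside $F^+$, add it to
$F$.
Each step adds at least $t$ vertices to $F^+$, so the process stops with
$|F|\le n/t$.
Since $I$ is independent, it misses $F^+$.
Hence $I\subset C(F)$.
\end{proof}

\noindent\textbf{Claim 2.}
A union $U$ of $N-1$ containers misses at least $n/(2N)$ panels.

\begin{proof}[Proof of Claim 2]
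If all $N$ panels of a chamber lie in $U$, then two of them lie in the same one of
these containers.
They form an edge of $L$ that determines the chamber.
So there are at most $(N-1)nt/2\le nD/(2N)$ such chambers.
Therefore at least $nD/(2N)$ chambers have a panel outside $U$, and each panel
lies in $D$ chambers.
\end{proof}

Let $R$ be a random set containing each panel independently with probability $p$.
For each $U$ as in Claim 2, Chernoff's inequality gives
$$\Pr\Bigl(|R\setminus U|\le\frac{pn}{4N}\Bigr)
\le\exp\Bigl(-\frac{pn}{16N}\Bigr).$$
For large $D$, the number of choices of $U$ is at most
$(3t)^{Nn/t}\le\exp(pn/(32N))$.
Since $pn\ge D^{1/3}$, with probability greater than $1/2$ we have
\begin{equation}\label{eq:miss}
|R\setminus U|>\frac{pn}{4N}\qquad
\text{for every union $U$ of $N-1$ containers.}
\end{equation}
Three pairwise compatible panels lie in one chamber.
So the expected number of triangles spanned by $R$ is at most
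$$\frac{nD}{N}\,N^3p^3=pnN^2D^{-1/3}.$$
By Markov's inequality, with probability greater than $1/2$ there are fewer than
$pn/(4N)$ triangles.

Fix $R$ with both properties.
Delete one vertex from each triangle, and let $\Lambda$ be the panel graph on the
remaining panels.
It is triangle-free.
By \eqref{eq:miss} and Claim 1, it is not covered by $N-1$ independent sets.
As every panel graph is $N$-colorable, $\chi(\Lambda)=N$.

Finally, assume that $u_1,\ldots,u_h$ is a cycle in $\Lambda$ with $4\le h\le g$.
Put $M_j=u_j\cup u_{j+1}$, with indices modulo $h$.
Consecutive $M_j$ are distinct because $\Lambda$ is triangle-free.
The panels $u_j$ together induce a chordal subgraph of $X$, in which each $M_j$ is
a maximal clique.
Root a clique tree of this subgraph, and choose $M_j$ as far from the root as
possible.
The paths from $M_j$ to $M_{j-1}$ and to $M_{j+1}$ both pass through the parent of
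$M_j$.
So the parent contains $u_j\cup u_{j+1}=M_j$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\F$ be a family of $N\ge3$ subsets of $\{1,\ldots,k\}$ satisfying
\eqref{eq:code}, and let $g\ge3$.
Then there are finite graphs $\Lambda$ and $\Gamma$ such that
$A(\Lambda)\le A(\Gamma)$, $\chi(\Lambda)=N$, $\chi(\Gamma)\le k$, and $\Lambda$
has girth greater than $g$.
\end{theorem}

\begin{proof}
Take $D$ as in Proposition~\ref{prop:sparse}, and take $X$ as in
Theorem~\ref{thm:JS} with $\ell=\max\{2k,g\}\cdot N$.
Identify the $N$ colors of $X$ with the members of $\F$.
Then \eqref{eq:local} holds.
Let $\Lambda$ be given by Proposition~\ref{prop:sparse}.
A triangle-free graph with a vertex adjacent to all the others is $2$-colorable,
so $\Lambda$ has no such vertex.
Now apply Theorem~\ref{thm:embed}.
\end{proof}

\begin{corollary}\label{cor:12}
$f(12)\ge22$.
\end{corollary}

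\begin{proof}
Take a Hadamard matrix of order $12$ whose first row is constant.
Each of the other eleven rows splits $\{1,\ldots,12\}$ into two sets of size $6$.
Two of these $22$ sets have either $0$ or $3$ common elements, so \eqref{eq:code}
holds.
\end{proof}

We turn to the upper bound.
The elimination of nested supports in its proof follows an argument of Kim and
Koberda for multi-twists~\cite{KK16}.

\begin{theorem}\label{thm:upper}
Let $\Lambda$ and $\Gamma$ be finite graphs.
If $A(\Lambda)\le A(\Gamma)$ and $\chi(\Gamma)\le k$, then
$\chi(\Lambda)\le\binom{k}{\lfloor k/2\rfloor}$.
\end{theorem}

\begin{proof}
Among the embeddings $\psi:A(\Lambda)\to A(\Gamma^e)$ as in
Theorem~\ref{thm:KK}(ii), choose one minimizing $\sum_{u\in V(\Lambda)}|S(u)|$,
where $S(u)=\supp(\psi(u))$.
Let $u$ and $v$ be adjacent vertices of $\Lambda$.
By Lemma~\ref{lem:cent}, $S(u)\cup S(v)$ is a clique.

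Assume that $S(u)\subset S(v)$.
By Lemma~\ref{lem:cent}, every element commuting with $\psi(v)$ commutes with
$\psi(u)$.
Since $\psi$ is injective, $\St(v)\subset\St(u)$.
Take $c\in S(u)$, and let $\alpha\ne0$ and $\beta$ be its exponents in $\psi(u)$
and $\psi(v)$.
With all other vertices fixed, $v\mapsto vu^{-\beta}$ defines an automorphism of
$A(\Lambda)$ and $v\mapsto v^\alpha$ defines an injective endomorphism.
Hence $v\mapsto v^\alpha u^{-\beta}$ defines an injective endomorphism $\theta$.
The support of $\psi\theta(v)$ lies in $S(v)\setminus\{c\}$, so $\psi\theta$
contradicts the choice of $\psi$.

Fix a $k$-coloring of $\Gamma^e$, and let $B(u)\subset\{1,\ldots,k\}$ be the set
of colors in $S(u)$.
A coloring is injective on each clique.
Hence, for adjacent $u$ and $v$, neither of $B(u)$ and $B(v)$ contains the other.
By the theorems of Sperner and Dilworth, the subsets of $\{1,\ldots,k\}$ can be
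partitioned into $\binom{k}{\lfloor k/2\rfloor}$ chains.
Color $u$ by the chain containing $B(u)$.
\end{proof}

It remains to choose a large family $\F$.
We use the power-sum construction of constant weight codes, in the manner of
Graham and Sloane~\cite{GS80}.

\begin{corollary}\label{cor:main}
For every $k\ge1$,
$$\frac1{4k^2}\binom{k}{\lfloor k/2\rfloor}\le f(k)\le
\binom{k}{\lfloor k/2\rfloor}.$$
The lower bound remains true if $\Lambda$ is required to have girth greater than
any given number.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}.
If the left-hand side is at most $2$, let $\Lambda=\Gamma$ be a single edge, or a
single vertex when $k=1$.

Otherwise, choose an odd prime $q$ with $k<q\le2k$.
Sort the subsets $B\subset\{1,\ldots,k\}$ of size $\lfloor k/2\rfloor$ by the
residues of $\sum_{i\in B}i$ and $\sum_{i\in B}i^2$ modulo $q$, and let $\F$ be a
largest class.
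Then $|\F|\ge\frac1{4k^2}\binom{k}{\lfloor k/2\rfloor}>2$.
For distinct $B,B'\in\F$, the disjoint sets $B\setminus B'$ and $B'\setminus B$
have the same size, and the same sum and sum of squares modulo $q$.
Since $q$ is odd, these data determine a subset of $\Z/q\Z$ with one or two
elements.
Hence \eqref{eq:code} holds, and Theorem~\ref{thm:lower} completes the proof.
\end{proof}

\end{document}
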